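# The detection threshold for every bounded-degree planted spanning graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Addario-Berry, Angel, Lugosi, Rácz and Schramm showed that a perfect matching or a uniform spanning tree planted in $G(n,p)$ has detection threshold $n^{-1/2}$ against a null of the same edge density. We determine the threshold, up to a constant factor, for every spanning graph of bounded degree. Above the expectation threshold we also find the exact asymptotic total variation distance and an optimal test. For every spanning tree of maximum degree $n^{o(1)}$ we obtain a closed formula valid for all $p$. The exponent $1/2$ is not universal: the threshold exponents of bounded-degree spanning trees fill exactly the interval $[1/2,2/3]$.

## 1. Introduction

Let $H=H_n$ be a graph on $[n]$ with no isolated vertices, $m$ edges and maximum degree $\Delta$. Put $N=\binom n2$ and $\delta=m/N$, and let $\mathbf H$ be a uniformly random relabelling of $H$. For $p\in[0,1)$ we test
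$$\mathbb P=\text{law of }G(n,p)\cup\mathbf H\qquad\text{against}\qquad \mathbb Q=G(n,q),\quad q=p+(1-p)\delta .$$
The expected edge counts agree. The least possible sum of the two error probabilities is $1-d_{\rm TV}(\mathbb P,\mathbb Q)$. We write $L=d\mathbb P/d\mathbb Q$.

### Previous results

Addario-Berry et al. [1] treat a perfect matching and a uniformly random spanning tree. They prove that $d_{\rm TV}\to0$ if $p\gg n^{-1/2}$ and $d_{\rm TV}\to1$ if $p\ll n^{-1/2}$.

Wee and Mao [2] prove that $\log L$ is asymptotically normal at $p\asymp n^{-1/2}$ for a random matching of small linear size, and that the signed wedge count is optimal. They point out that the perfect matching case is implicit in Janson's log-normal laws [3] for the numbers of perfect matchings, spanning trees and Hamilton cycles.

Work on arbitrary planted graphs uses a null whose density is not adjusted. Elimelech and Huleihel [4] give general bounds in that model, where counting edges detects any spanning graph once $q=o(1)$. Chen and Li [5] deduce statistical indistinguishability, after noise, from low-degree indistinguishability in $G(n,c/n)$. Their hypotheses force $m=o(\sqrt n)$. To our knowledge, no result for general spanning graphs was known in the model of [1].

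### New results

We identify a graph $S\subseteq K_n$ with its edge set. It has $|S|$ edges and covers a set $V(S)$ of $v(S)$ vertices. For edge variables $x_e$ write $x_S=\prod_{e\in S}x_e$. Let $\mathcal C_k$ be the family of connected $S$ with $k\ge1$ edges. With $\mathbf H_e=\mathbf 1[e\in\mathbf H]$ and $b_e=\mathbf H_e-\delta$, define
$$u(S)=\Pr(S\subseteq \mathbf H),\qquad t(S)=\mathbb E\,b_S,\qquad \theta=\max_{S\ne\emptyset}u(S)^{1/|S|},$$
$$a_k=\sum_{S\in\mathcal C_k}t(S)^2,\qquad \lambda=\frac{1-q}{q(1-\delta)^2},\qquad \sigma^2=\sum_{k\ge2}a_k\lambda^k .$$
Note that $a_1=0$. Up to a constant factor, $\theta$ is the modified expectation threshold of Mossel, Niles-Weed, Sun and Zadik [6].

For the observed graph $G$ put $\chi_e=(G_e-q)/\sqrt{q(1-q)}$. Let $\Phi$ be the standard normal distribution function.

**Theorem 1 (exact risk).** *Assume one of the following:*

*(a) $\Delta=O(1)$ and $q/\theta\to\infty$;*

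*(b) $\Delta=n^{o(1)}$ and $q/\theta\ge n^{\epsilon}$ for a fixed $\epsilon>0$.*

*Then*
$$d_{\rm TV}(\mathbb P,\mathbb Q)=2\Phi(\sigma/2)-1+o(1).$$
*Suppose moreover that $\sigma\to s\in(0,\infty)$, and put*
$$K=\Big\lceil \frac{4\log n}{\log(q/\theta)}\Big\rceil,\qquad W=\sum_{k\le K}\sum_{S\in\mathcal C_k}\lambda^{k/2}t(S)\chi_S .$$
*Then $W\Rightarrow N(0,s^2)$ under $\mathbb Q$, $W\Rightarrow N(s^2,s^2)$ under $\mathbb P$, and $L-e^{W-s^2/2}\to0$ in $\mathbb Q$-probability.*

Thus the test $W>s^2/2$ is asymptotically optimal. Under (b) we have $K=O(1)$, so it runs in polynomial time.

**Theorem 2 (threshold).** *Let $q^*=\max\{\theta,\ \max_{k\ge2}a_k^{1/k}\}$. If $\Delta=O(1)$, then $d_{\rm TV}\to0$ when $q/q^*\to\infty$, and $d_{\rm TV}\to1$ when $q/q^*\to0$. If $\Delta=n^{o(1)}$, the same conclusions hold when $q/q^*\ge n^{\epsilon}$ and $q/q^*\le n^{-\epsilon}$ respectively.*

For a spanning tree $H$ with degrees $d_x$, put
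$$\mu_2=\frac1n\sum_x d_x(d_x-1),\quad \mu_3=\frac1n\sum_x d_x(d_x-1)(d_x-2),\quad \mu_P=\frac2n\sum_{xy\in H}(d_x-1)(d_y-1),$$
$$\alpha_1=\mu_2-4,\qquad \alpha_2=\mu_3-6\mu_2+16,\qquad \alpha_3=\mu_P-4\mu_2+8 .$$

**Theorem 3 (trees).** *For every sequence of spanning trees with $\Delta=n^{o(1)}$ and every $p=p_n$,*
$$d_{\rm TV}=2\Phi(\tilde\sigma/2)-1+o(1),\qquad \tilde\sigma^2=\frac{\alpha_1^2}{2nq^2}+\frac{\alpha_2^2+3\alpha_3^2}{6n^2q^3}.$$
*Moreover, $\alpha_2^2+3\alpha_3^2$ is at least a positive absolute constant. Hence for bounded $\Delta$ the threshold has order $|\alpha_1|n^{-1/2}+n^{-2/3}$. Every order $n^{-\gamma}$ with $\gamma\in[1/2,2/3]$ occurs.*

**Corollary 4 (clique factors).** *Fix $r\ge3$ and $c>0$. Let $H$ consist of $n/r$ disjoint copies of $K_r$, and let $q\sim c\,n^{-(r-2)/\binom r2}$. Then $d_{\rm TV}\to2\Phi(s/2)-1$, where*
$$s^2=\frac{r!}{r^2}\,c^{-\binom r2}+6c^{-3}\,\mathbf 1[r=4].$$

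**Corollary 5 (the models of [1]).** *For a planted perfect matching or uniform spanning tree, and every $p$,*
$$d_{\rm TV}=2\Phi\Big(\frac1{2\sqrt{2n}\,q}\Big)-1+o(1).$$
*If $q\sqrt n\to c\in(0,\infty)$, these two planted laws, taken with the same $q$, are at distance $o(1)$ from each other.*

Corollary 5 contains both main theorems of [1]. Its formula is closely related to [2, 3]. Our main contribution is the treatment of arbitrary $H$.

**Method.** The second moment $\mathbb E_{\mathbb Q}L^2$ is a polynomial in $\lambda$ whose evaluation involves heavy cancellation. We show that it has no zeros in a disc much larger than $\lambda$ (Section 3). As in Barvinok's interpolation method [7], its logarithm is then determined up to $o(1)$ by the first $K$ coefficients. These factor approximately over connected components (Section 4). Finally we show that $W$ accounts for the whole second moment (Sections 5 and 6), in the spirit of [3] and of small subgraph conditioning [8].

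## 2. Preliminaries

Throughout, $\Delta=n^{o(1)}$ and $n$ is large. Put $M=16\Delta$ and $\beta=2\Delta/n$. Then $1/n\le\delta\le\min(\beta,\theta)$ and $\lambda\le 2/q$. Two edge sets *touch* if they share a vertex. A *wedge* is a path with two edges.

The $\chi_S$ form an orthonormal basis of $L^2(\mathbb Q)$. Under $\mathbb P$, given $\mathbf H$, the $\chi_e$ are independent with means $\sqrt\lambda\,b_e$. Hence
$$\mathbb E_{\mathbb Q}L^2=Z(\lambda),\qquad Z(z)=\sum_S z^{|S|}t(S)^2. \tag{1}$$

**Monotonicity.** Adding independent random edges maps the pair $(\mathbb P,\mathbb Q)$ at density $q$ to the pair at any larger density. So $d_{\rm TV}$ is nonincreasing in $q$.

Put $h_e=\mathbf H_e+\delta$ and $\bar u(S)=\mathbb E\,h_S$.

**Lemma 6.** *For every vertex $x$ and every nonempty edge set $J$, deterministically,*
$$\sum_{S\in\mathcal C_k:\ x\in V(S)}h_S\le M^k,\qquad \sum_{S\in\mathcal C_k:\ S\supseteq J}h_{S\setminus J}\le M^k .$$
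*In particular, each vertex lies in at most $M^k$ connected $k$-edge subgraphs of $H$.*

*Proof.* Consider $j$-edge sets $A$ all of whose components meet a given vertex set $X$. Explore $A$ breadth-first from $X$, listing at each vertex the edges not yet listed. At most $|X|+j$ vertices are processed, so there are at most $2^{|X|+2j}$ sequences of list lengths. Given this sequence, summing over the other endpoint of each listed edge costs at most $2\Delta$, which bounds the weighted degrees of $h$. Thus $\sum_Ah_A\le2^{|X|+2j}(2\Delta)^j$. Take $X=\{x\}$ or $X=V(J)$. ∎

Expanding the product gives $|t(S)|\le\bar u(S)\le(2\theta)^{|S|}$. If $S$ contains a wedge, then also $|t(S)|\le\bar u(\text{wedge})\le4\beta^2$, since $|b_e|\le1$. Lemma 6 therefore gives
$$a_k\le nM^k\min\{(2\theta)^k,\,4\beta^2\}. \tag{2}$$

Under (a) or (b), put $\eta=(\theta/q)^{1/2}$ and $\tau=4K^2/n$. We have $K=o(\log n)$ under (a) and $K=O(1)$ under (b). In both cases, for every constant $C$ and large $n$,
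$$\eta\to0,\qquad \eta^K\le n^{-2},\qquad M^C\lambda\theta\le\eta,\qquad M^{CK}=n^{o(1)}. \tag{3}$$
By (2) and (3),
$$\sum_{k>K}a_k\lambda^k=o(1). \tag{4}$$
If $|S|,|S'|\le K$, a uniformly random copy of $S'$ in $K_n$ touches $S$ with probability at most $\tau$.

We write $\varepsilon_n$ for any quantity that is $O(n^{-c})$ for some fixed $c>0$. It may change from line to line, and it absorbs factors $M^{O(K)}$ and $K^{O(1)}$.

**Lemma 7.** *Assume (a) or (b), and $\sigma=O(1)$. Then $\lambda/n$, $\lambda\beta$ and $\delta/q$ are all $\varepsilon_n$. If $\sigma$ is also bounded away from $0$, then eventually $q\le1/2$.*

*Proof.* Since $1/q\le\lambda+1$, for the first claim it suffices to bound $\lambda/n$. Under (b), use $\theta\ge1/n$.

Under (a), let $S_j$ be a star with $j$ edges and let $r=\Delta+1$. Then
$$0=u(S_r)=\delta^r+\sum_{j=2}^r\binom rj\delta^{r-j}t(S_j).$$
So $|t(S_j)|\ge2^{-r}\delta^j$ for some $2\le j\le r$, whence $a_j=\Omega(n^{1-j})$. As $a_j\lambda^j\le\sigma^2$, we get $\lambda=O(n^{1-1/r})$.

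If $q>1/2$, then $\lambda\le2$, and (2)–(4) give $\sigma=o(1)$. ∎

## 3. A zero-free disc

**Proposition 8.** *There is an absolute constant $c_0>0$ such that, for large $n$, $Z(z)\ne0$ whenever $|z|\le c_0/(4\Delta\theta)$.*

*Proof.* We have $Z(z)=\mathbb E\prod_e(1+zb_eb'_e)$, where $b'$ is an independent copy of $b$. Sorting edges by whether they lie in two, one or none of the two copies of $H$ gives
$$Z(z)=(1-z\delta(1-\delta))^{2m}(1+z\delta^2)^{N-2m}f(y),\qquad y=\frac{z}{(1-z\delta(1-\delta))^2},$$
where
$$f(y)=\mathbb E(1+y)^{|H\cap\mathbf H|}=\sum_{S\subseteq H}y^{|S|}u(S).$$
If $c_0\le1$, then $|z|\delta\le1/4$. So it suffices to prove $f(y)\ne0$ for $|y|\le c_0/(\Delta\theta)$.

*An integral representation.* The number of embeddings $\phi$ of $S$ into $H$ is $u(S)\,n!/(n-v(S))!$, which is at most $n^{v(S)}\theta^{|S|}$. Define
$$\Xi(\zeta)=\sum_{S\subseteq H}\ \sum_{\phi:S\hookrightarrow H}y^{|S|}(n\zeta)^{-v(S)} .$$
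Since $\int_0^\infty\zeta^{n-v}e^{-n\zeta}d\zeta=(n-v)!/n^{n-v+1}$, the value $f(y)$ is a positive multiple of
$$\mathcal I=\int_0^\infty(\zeta e^{1-\zeta})^n\,\Xi(\zeta)\,d\zeta .$$

*A logarithm of $\Xi$.* We use the standard induction for polymer models (see [9]). A *polymer* is a pair $\gamma=(S,\phi)$ as above with $S$ connected. Its weight is $\omega_\gamma=y^{|S|}(n\zeta)^{-v(S)}$. Its support is $\bar\gamma=V(S)\sqcup\phi(V(S))$, a subset of $[n]\sqcup[n]$. Then $\Xi$ is the sum, over families of polymers with disjoint supports, of the product of their weights.

Let $\alpha\le1/2$ be a small absolute constant, fixed below. If $c_0$ is small in terms of $\alpha$, then for $|\zeta|\ge1/4$ and every point $x$, Lemma 6 gives
$$\sum_{\gamma:\ x\in\bar\gamma}|\omega_\gamma|2^{|\bar\gamma|}\le\sum_{k\ge1}(256M|y|\theta)^k\le\alpha .$$
For $x$ in the second copy of $[n]$ we used the symmetry $(S,\phi)\mapsto(\phi(S),\phi^{-1})$.

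Let $\Xi_\Lambda$ be the sum restricted to polymers supported in $\Lambda$. For $x\in\Lambda$,
$$\Xi_\Lambda=\Xi_{\Lambda-x}+\sum_{\gamma:\ x\in\bar\gamma\subseteq\Lambda}\omega_\gamma\,\Xi_{\Lambda\setminus\bar\gamma}.$$
By induction on $|\Lambda|$, all $\Xi_\Lambda$ are nonzero and $|\Xi_\Lambda/\Xi_{\Lambda-x}-1|\le\alpha$. Indeed, the induction hypothesis gives $|\Xi_{\Lambda\setminus\bar\gamma}/\Xi_{\Lambda-x}|\le2^{|\bar\gamma|}$. Summing $2n$ principal logarithms of such ratios, we get $\Xi=e^{ng}$ on $|\zeta|\ge1/4$, with $g$ analytic and $|g|\le4\alpha$.

*The saddle point.* Put $\psi(\zeta)=\log\zeta+1-\zeta+g(\zeta)$. On the disc $|\zeta-1|\le1/5$, Cauchy's estimates give $g',g'',g'''=O(\alpha)$, and $\operatorname{Re}\zeta^{-2}\ge0.6$. So for small $\alpha$ we have $\operatorname{Re}\psi''\le-1/2$ and $\psi'',\psi'''=O(1)$ there. By Rouché's theorem, $\psi'$ has a zero $\zeta_0=1+O(\alpha)$, and $\psi(\zeta_0)=O(\alpha)$.

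In $\mathcal I$, replace $[0.9,1.1]$ by the segment $\zeta_0+[-0.1,0.1]$ and two connecting segments of length $O(\alpha)$. For real $|x|\le0.1$, the difference $\psi(\zeta_0+x)-\psi(\zeta_0)$ equals $\psi''(\zeta_0)x^2/2+O(|x|^3)$ and has real part at most $-x^2/4$. Rescaling $x$ by $\sqrt n$ and using dominated convergence, the main segment contributes
$$e^{n\psi(\zeta_0)}n^{-1/2}\Big(\sqrt{2\pi/(-\psi''(\zeta_0))}+o(1)\Big),$$
uniformly in $y$ and $H$. Its modulus is $\Omega(n^{-1/2}e^{-O(\alpha)n})$.

On $(0,1/4]$ the integrand has modulus at most $(e/4)^ne^{4\alpha n}$. To see this, use $v(S)\le n$ to compare $\zeta^n\Xi(\zeta)$ term by term with its value at $\zeta=1/4$, with $y$ replaced by $|y|$. On the remaining pieces use $|g|\le4\alpha$. Altogether, the contour outside the main segment contributes $O(e^{-(c_1-O(\alpha))n})$ for an absolute $c_1>0$. For small enough $\alpha$ the main segment dominates, so $\mathcal I\ne0$. ∎

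## 4. The second moment

**Proposition 9.** *Assume (a) or (b), and $\sigma=O(1)$. Then $\log Z(\lambda)=\sigma^2+o(1)$.*

In this section all edge sets have at most $K$ edges. For a function $f$ on such sets put
$$\|f\|^2=\sum_S\lambda^{|S|}f(S)^2,\qquad f^\times(S)=\prod_{\text{components }S_i\text{ of }S}f(S_i).$$
Let $f_c$ be the restriction of $f$ to nonempty connected sets. Summing over ordered $r$-tuples of components, and telescoping, shows that if $\|f_c\|,\|g_c\|\le C$ then
$$\|f^\times\|^2\le e^{C^2},\qquad \|f^\times-g^\times\|^2\le\sum_{r\ge1}\frac{r^2C^{2r-2}}{r!}\,\|f_c-g_c\|^2. \tag{5}$$
We first prove that $\|t-t^\times\|\to0$.

### Step 1: reduction to cores

A *core* is an edge set with no vertex of degree one; the empty set is a core. Let $u_0(S)=u(S)\mathbf 1[S\text{ is a core}]$. Let $\mathcal D$ be the family of edge sets with no tree component.

If $e$ has an endpoint outside $V(J)$, then $u(J+e)\le\beta u(J)$, by exposing the preimage of that endpoint last. Hence $u(J)\le u(F)\beta^{|J\setminus F|}$, where $F$ is the core obtained from $J$ by repeatedly deleting pendant edges. Now $\bar u(S)$ and $t(S)$ equal $\sum_{J\subseteq S}(\pm\delta)^{|S\setminus J|}u(J)$. So for $f\in\{t,\bar u\}$ and every nonempty $S$,
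$$|f(S)-u_0(S)|\le2^K\max_{F\subsetneq S,\ F\text{ a core}}u(F)\beta^{|S\setminus F|}. \tag{6}$$

If $S\in\mathcal D$ contains $F$ and has $j$ further edges, it has at most $j$ further vertices. Given $F$, there are thus at most $n^j(3K)^{2j}$ such $S$. Consequently
$$\|(f-u_0)\mathbf 1_{\mathcal D}\|^2\le4^K\|u_0\|^2\sum_{j\ge1}(9K^2n\lambda\beta^2)^j\le\varepsilon_n\|u_0\|^2 .$$

Suppose $S$ has components $S_1,\dots,S_r$, each of which embeds in $H$. Counting embeddings gives
$$u(S)=(1+O(\tau))\,u^\times(S)\,\Pr(\text{independent uniform copies of the }S_i\text{ in }H\text{ are vertex-disjoint}). \tag{7}$$
If some component does not embed, then $u(S)=u^\times(S)=0$. Put $\Gamma=\|(u_0)_c\|$. By (5) and (7),
$$\|u_0\|\le2e^{\Gamma^2/2},\qquad \|(f-u_0)\mathbf 1_{\mathcal D}\|\le\varepsilon_ne^{\Gamma^2/2}\quad(f=t,\bar u). \tag{8}$$
So far, boundedness of $\sigma$ has been used only to ensure $\lambda/n=\varepsilon_n$.

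Inequality (8) gives $\Gamma\le\sigma+\varepsilon_ne^{\Gamma^2/2}$. This remains true, with the same $\sigma$ and $\varepsilon_n$, if $\lambda$ is decreased in the definition of the norm. As $\lambda$ decreases to $0$, $\Gamma$ decreases continuously to $0$, and the inequality forbids the value $\sigma+1$. Hence $\Gamma\le\sigma+1$, and
$$\|(t-u_0)\mathbf 1_{\mathcal D}\|\to0,\qquad \|\bar u\,\mathbf 1_{\mathcal D}\|=O(1). \tag{9}$$

### Step 2: cores factorize

Let $\rho(S,S')$ be the probability that independent uniform copies of $S$ and $S'$ in $H$ touch. By (7) and a union bound,
$$\|u_0-u_0^\times\|^2\le o(1)+O(1)\sum_{S,S'\text{ connected cores}}\lambda^{|S|+|S'|}u(S)^2u(S')^2\rho(S,S').$$
Put $x(S)=\lambda^{|S|}u(S)\le(\lambda\theta)^{|S|}$. The sum of $u$ over an isomorphism class is the number of its members contained in $H$. So the last sum equals $\sum x(S)x(S')$ over touching pairs of connected cores $S,S'\subseteq H$. Likewise, $\sum x(S)=\Gamma^2$ over connected cores $S\subseteq H$.

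At the cost of a factor $2$, assume $|S'|\ge|S|$. Since $v(S)\le|S|$, Lemma 6 and (3) bound the sum by
$$2\sum_{S}x(S)\,|S|\sum_{k\ge|S|}(M\lambda\theta)^k=O(\eta\Gamma^2)=o(1).$$
Together with (5) and (9), this proves
$$\|(t-t^\times)\mathbf 1_{\mathcal D}\|\to0. \tag{10}$$

### Step 3: splitting off a tree

We claim that
$$\sum_{(T,R)}\lambda^{|T|+|R|}\big(t(T\cup R)-t(T)t(R)\big)^2\le\varepsilon_n\|t\|^2, \tag{11}$$
where the sum is over vertex-disjoint pairs with $T$ a nonempty tree and $|T|+|R|\le K$.

Fix $R$ and the isomorphism class $\mathcal T$ of $T$. The sum $\sum_{T'\in\mathcal T}b_{T'}$ is invariant under relabelling, so it is the constant $|\mathcal T|\,t(T)$. Multiply it by $b_R$ and take expectations. If $\pi\le\tau$ is the fraction of $\mathcal T$ touching $R$, we get
$$t(T\cup R)-t(T)t(R)=\pi\,t(T\cup R)-Y,\qquad Y=\frac1{|\mathcal T|}\sum_{T'\text{ touching }R}\mathbb E[b_{T'}b_R].$$
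The first term contributes $O(K\tau^2)\|t\|^2$ to (11).

For $Y$, use $b_e^2=(1-2\delta)b_e+\delta(1-\delta)$. With $J=T'\cap R$, this gives
$$|\mathbb E[b_{T'}b_R]|\le\sum_{D\subseteq J}\delta^{|D|}|t(U)|,\qquad U=(T'\cup R)\setminus D .$$
For a given $J$, the fraction of $T'\in\mathcal T$ that touch $R$ and satisfy $T'\cap R=J$ is at most $\tau^{\max(1,v(J))}$. Apply Cauchy–Schwarz over the at most $3^K$ pairs $D\subseteq J\subseteq R$, and then over $T'$:
$$|\mathcal T|\,Y^2\le3^K\sum_{T'\text{ touching }R}\ \sum_{D\subseteq J}\tau^{\max(1,v(J))}\delta^{2|D|}t(U)^2 .$$

Multiply by $\lambda^{|T|+|R|}$ and sum over $\mathcal T$ and $R$. The triple $(T',R,D)$ is determined by $U$, by $D$, and by the partition of $U$ into $T'\setminus R$, $R\setminus T'$ and $I=J\setminus D$. Also $|T'|+|R|=|U|+|I|+2|D|$. The total is therefore at most
$$9^K\|t\|^2\max_{I\text{ a forest}}\ \sum_D\tau^{\max(1,v(I\cup D))}\lambda^{|I|}(\lambda\delta)^{2|D|}.$$

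We have $\tau\lambda\le1$, and $v(I)\ge|I|+1$ for a nonempty forest. So the term $D=\emptyset$ is at most $\tau$, and $\tau^{v(I)}\lambda^{|I|}\le1$ always. There are at most $n^i(2K)^{2j}$ sets $D$ with $j$ edges and $i\le2j$ vertices outside $V(I)$. Since $n\tau=4K^2$, the sum over $D$ is at most
$$\tau+\sum_{j\ge1}(16K^3\lambda\delta)^{2j}=\varepsilon_n .$$
This proves (11).

Let $e_j$ be the norm of $t-t^\times$ restricted to sets with exactly $j$ tree components. For $j\ge1$, such a set $S$ has $j$ representations $T\cup R$, and for each of them
$$t(S)-t^\times(S)=\big[t(S)-t(T)t(R)\big]+t(T)\big[t(R)-t^\times(R)\big].$$
By (11), $\sqrt j\,e_j\le\varepsilon_n\|t\|+\sigma e_{j-1}$. By (10), $e_0\to0$. Iterating, and using $\sum_i\sigma^i/\sqrt{i!}=O(1)$, gives
$$\|t-t^\times\|\le\sum_{j\le K}e_j\le o(1)+\varepsilon_n\|t\|.$$
Since $\|t^\times\|=O(1)$ by (5), we conclude that $\|t\|=O(1)$ and
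$$\|t-t^\times\|\to0. \tag{12}$$

### Step 4: from low degrees to all degrees

Work with polynomials modulo $z^{K+1}$, normed by the sum of the absolute values of the coefficients. This norm $|\cdot|_1$ is submultiplicative.

Let $A(z)=\sum_{k\le K}a_k\lambda^kz^k$. Expand $e^A=\sum_r A^r/r!$ over ordered tuples of connected sets. The vertex-disjoint tuples give $\sum_S(\lambda z)^{|S|}t^\times(S)^2$. The other tuples have total weight at most $\sum_r\binom r2\tau\sigma^{2r}/r!=o(1)$. Hence (12) and Cauchy–Schwarz give $|Z(\lambda z)-e^{A(z)}|_1\to0$.

Since $|e^{-A}|_1\le e^{\sigma^2}$, also $|Z(\lambda z)e^{-A(z)}-1|_1\to0$. Writing $\log Z(z)=\sum_k\ell_kz^k$ and taking logarithms, we obtain
$$\sum_{k\le K}\ell_k\lambda^k=A(1)+o(1)=\sigma^2+o(1).$$

Finally, $Z(0)=1$ and $Z$ has at most $N$ roots. Factoring $Z$ and using Proposition 8 gives $|\ell_k|\le N(4\Delta\theta/c_0)^k$. By (3),
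$$\sum_{k>K}|\ell_k|\lambda^k\le N\sum_{k>K}\eta^k=O(\eta).$$
This proves Proposition 9. ∎

## 5. Asymptotic normality

In this section assume (a) or (b), and $\sigma\to s\in(0,\infty)$. By Lemma 7, $q\le1/2$. Let $w(S)$ be the coefficient of $\chi_S$ in $W$. It vanishes unless $S$ is connected with $|S|\le K$, and $\sum_S w(S)^2\to s^2$ by (4).

**Lemma 10.** *For every nonempty $R$,*
$$\sum_{S\supseteq R}M^{2|S|}w(S)^2\le2\eta\,\bar u(R). \tag{13}$$
*Moreover,*
$$\mathcal E:=\sum_SM^{2|S|}w(S)^2\sum_{\emptyset\ne R\subseteq S}\lambda^{|R|}\bar u(R)\to0 .$$

*Proof.* We have $w(S)^2\le(2\lambda\theta)^{|S|}\bar u(S)$. By Lemma 6, the sum of $\bar u(S)$ over $S\in\mathcal C_k$ containing $R$ is at most $M^k\bar u(R)$. Now (13) follows from (3).

By (13) and (9), the cores $R$ contribute at most $2\eta\|\bar u\mathbf 1_{\mathcal D}\|^2=o(1)$ to $\mathcal E$. If $R$ is not a core, then (6) and $\lambda^{|F|}u(F)\le1$ give $\lambda^{|R|}\bar u(R)\le2^K\lambda\beta$. These $R$ contribute at most $\sigma^2M^{2K}4^K\lambda\beta=o(1)$. ∎

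**Lemma 11.** *Under $\mathbb Q$, $W\Rightarrow N(0,s^2)$.*

*Proof.* Order the edges of $K_n$, and let $X_e$ be the sum of $w(S)\chi_S$ over sets $S$ with last edge $e$. These are martingale differences with sum $W$. By McLeish's theorem [10], a martingale difference array with $\max_e|X_e|\to0$ in $L^2$ and $\sum_eX_e^2\to s^2$ in probability has sum converging in law to $N(0,s^2)$.

By symmetry $\mathbb EX_e^2\le K\sigma^2/N$, so $\sum_e(\mathbb EX_e^2)^2\to0$. It therefore suffices to show that $\operatorname{Var}(\sum_eX_e^2)$ and $\sum_e\operatorname{Var}(X_e^2)$ tend to $0$. The latter gives $\sum_e\mathbb EX_e^4\to0$.

We have $\chi_e^2=1+\kappa\chi_e$ with $\kappa=(1-2q)/\sqrt{q(1-q)}\in[0,\sqrt\lambda]$. For sets $S,S'$, put $A=S\setminus S'$ and $B=S'\setminus S$. Then
$$\chi_S\chi_{S'}=\sum_{I\sqcup D=S\cap S'}\kappa^{|I|}\chi_{A\cup B\cup I}.$$
Only pairs with $S\cap S'\ne\emptyset$ occur in the $X_e^2$, each for one $e$. Apply Parseval, and then Cauchy–Schwarz over the partitions of a set into $A,B,I$. Both variance expressions are at most
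$$\sum_{A,B,I}3^{|A|+|B|+|I|}\lambda^{|I|}\Big(\sum_D|w(A\cup I\cup D)\,w(B\cup I\cup D)|\Big)^2,$$
where $A,B,I,D$ are disjoint, $A\cup B\cup I\ne\emptyset$ and $I\cup D\ne\emptyset$.

By Cauchy–Schwarz in $D$ and (13), the terms with $I\ne\emptyset$ sum to at most
$$\sum_{I\ne\emptyset}\lambda^{|I|}\Big(\sum_{S\supseteq I}6^{|S|}w(S)^2\Big)^2\le2\eta\,\mathcal E .$$

If $I=\emptyset$, then $D\ne\emptyset$, and at the cost of a factor $2$ we may assume $A\ne\emptyset$. As $A\cup D$ is connected, $D$ touches $A$. By Cauchy–Schwarz, these terms sum to at most
$$2\cdot9^K\sum_{A,D}w(A\cup D)^2\sum_{\substack{B,D':\\ B\cup D'\text{ touches }A}}w(B\cup D')^2\le2\cdot36^K\tau\sigma^4=o(1).\qquad∎$$

**Lemma 12.** *Under $\mathbb P$, $W\Rightarrow N(s^2,s^2)$.*

*Proof.* Let $G^0\sim G(n,p)$. Put $\xi_e=(G^0_e-p)/\sqrt{q(1-q)}$ and $W_0=\sum_Sw(S)\xi_S$. The $\xi_e$ are independent and centred, with variance $\nu=(1-\delta/q)/(1-\delta)^2$. By Lemma 7, $1-\varepsilon_n\le\nu\le1$.

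Let $G'$ be the union of $G^0$ and an independent $G(n,\delta)$. Then $G'\sim\mathbb Q$ and $\mathbb E[\chi_e(G')\xi_e]=(1-\delta)\nu$. Hence
$$\mathbb E(W(G')-W_0)^2=\sum_Sw(S)^2\big(1+\nu^{|S|}-2((1-\delta)\nu)^{|S|}\big)\to0 .$$
By Lemma 11, $W_0\Rightarrow N(0,s^2)$.

For $G=G^0\cup\mathbf H\sim\mathbb P$ we have $\chi_e(G)=(1-\mathbf H_e)\xi_e+\sqrt\lambda\,b_e$. Therefore
$$W(G)=\sum_Sw(S)\sum_{J\subseteq S}\lambda^{|S\setminus J|/2}\,b_{S\setminus J}\,\mathbf 1[J\cap\mathbf H=\emptyset]\,\xi_J .$$
The sum of the terms with $J=\emptyset$ is invariant under relabelling. It therefore equals its mean, $\sum_Sw(S)^2=s^2+o(1)$. The sum of the terms with $J=S$ differs from $W_0$ by at most $K\delta\sigma^2$ in mean square.

Conditioning on $\mathbf H$, the remaining terms have mean square at most
$$\mathbb E\sum_{J\ne\emptyset}\Big(\sum_{S\supsetneq J}|w(S)|\lambda^{|S\setminus J|/2}h_{S\setminus J}\Big)^2 .$$
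Lemma 6 gives $\sum(2M)^{-|S|}h_{S\setminus J}\le1$, summed over connected $S\supseteq J$. By Cauchy–Schwarz, the last display is at most
$$\sum_{J\ne\emptyset}\ \sum_{S\supsetneq J}(2M)^{|S|}w(S)^2\lambda^{|S\setminus J|}\bar u(S\setminus J)\le\mathcal E\to0 .$$
Thus $W(G)-W_0-s^2\to0$ in $L^2$. ∎

## 6. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Passing to subsequences, we may assume $\sigma\to s\in[0,\infty]$. If $s=0$, then (1) and Proposition 9 give $\mathbb E_{\mathbb Q}(L-1)^2\to0$, so $d_{\rm TV}\to0$.

Suppose $0<s<\infty$. Let $X\sim N(0,s^2)$ and $\varphi_j(x)=\min(e^{x-s^2/2},j)$. By Proposition 9 and Lemmas 11 and 12,
$$\mathbb E_{\mathbb Q}(L-\varphi_j(W))^2=\mathbb E_{\mathbb Q}L^2-2\,\mathbb E_{\mathbb P}\varphi_j(W)+\mathbb E_{\mathbb Q}\varphi_j(W)^2\longrightarrow\mathbb E\big(e^{X-s^2/2}-\varphi_j(X)\big)^2 .$$
The limit tends to $0$ as $j\to\infty$. Since $W$ is tight, $L-e^{W-s^2/2}\to0$ in $\mathbb Q$-probability. Consequently
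$$d_{\rm TV}=\mathbb E_{\mathbb Q}(1-L)_+\to\mathbb E(1-e^{X-s^2/2})_+=2\Phi(s/2)-1 .$$

Suppose $s=\infty$, and fix $s'>0$. As a function of $q$, $\sigma$ is continuous and tends to $0$ as $q\to1$. So $\sigma=s'$ at some density $q'>q$, where (a) or (b) still holds. By monotonicity, $\liminf d_{\rm TV}\ge2\Phi(s'/2)-1$. Let $s'\to\infty$. ∎

**Proof of Theorem 2.** Above the threshold, Theorem 1 applies and $\sigma^2\le\sum_{k\ge2}(2q^*/q)^k\to0$.

Below the threshold, pass to a subsequence on which $q/\theta$ either tends to $0$ or is bounded away from $0$.

In the first case, let $S$ attain the maximum defining $\theta$. Under $\mathbb P$, the graph $G$ always contains at least as many copies of $S$ as $H$ does. Under $\mathbb Q$, Markov's inequality bounds the probability of this event by $q^{|S|}/u(S)=(q/\theta)^{|S|}\to0$.

In the second case $q^*>\theta$, so $q^*=a_k^{1/k}$ for some $k\ge2$. By (2), $q^*\le M$. The density $q'=\sqrt{qq^*}\ge q$ therefore tends to $0$, and it satisfies (a) or (b). At $q'$ we have $\sigma^2\ge(q^*/(2q'))^k\to\infty$. Theorem 1 and monotonicity finish the proof. ∎

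## 7. Trees, clique factors and matchings

If $S$ has $v$ vertices and $j$ components, it has at most $n^j\Delta^{v-j}$ embeddings in $H$. Since $n!/(n-v)!\ge(n/e)^v$ and $v\le2(v-j)$,
$$u(S)\le(e^2\Delta/n)^{v-j}. \tag{14}$$
In particular, if $H$ is a forest, then $\theta=n^{-1+o(1)}$, and (2) gives
$$a_k\le n\,(n^{-1+o(1)})^k\quad\text{uniformly in }k. \tag{15}$$

**Proof of Theorem 3.** We first prove the lower bound on $\alpha_2^2+3\alpha_3^2$. Put $z_x=d_x-4$. Expanding, and using $\sum_xd_x=2n-2$, gives the identity
$$\alpha_2=\frac{32}n+\frac1n\sum_x(d_x-1)z_x^2 .$$
All summands are nonnegative, and $|z_x|\le z_x^2$. The constants in the following estimates are absolute.

First, $\mu_2=\frac1n\sum_x(d_x-1)(z_x+4)=4+O(\alpha_2)$. Next, the sum of $z_x+3$ over non-leaves is $n-2$, so there are $n/3+O(n\alpha_2)$ non-leaves. They span a subtree, and only its edges contribute to $\mu_P$. For each such edge,
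$$|(d_x-1)(d_y-1)-9|\le4(z_x^2+z_y^2).$$
These errors sum to at most $8n\alpha_2$, because $d_x\le2(d_x-1)$ for non-leaves. Thus $\mu_P=6+O(\alpha_2)$ and $\alpha_3=-2+O(\alpha_2)$. This proves the lower bound.

Now suppose $q\ge n^{-0.7}$. Theorem 1(b) applies, and by (15) the terms with $k\ge4$ contribute $o(1)$ to $\sigma^2$. Here $\delta=2/n$. Up to additive errors $n^{-1+o(1)}$, the quantity $n^{|S|}u(S)$ equals $\mu_2$ for a wedge, $4$ for two disjoint edges, $\mu_3$ for a three-edge star and $\mu_P$ for a three-edge path. Expanding $t$ gives, with the same errors:

| $S$ | copies in $K_n$ | $n^{\lvert S\rvert}t(S)$ |
|---|---|---|
| wedge | $\sim n^3/2$ | $\alpha_1$ |
| three-edge star | $\sim n^4/6$ | $\alpha_2$ |
| three-edge path | $\sim n^4/2$ | $\alpha_3$ |
| triangle | $\sim n^3/6$ | $16-6\mu_2$ |

Triangles contribute $o(1)$ to $\sigma^2$. If $q\le n^{-1/4}$, then $\lambda\sim1/q$, so $\sigma=(1+o(1))\tilde\sigma+o(1)$. If $q>n^{-1/4}$, both $\sigma$ and $\tilde\sigma$ tend to $0$. This proves the formula for $q\ge n^{-0.7}$.

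At $q=n^{-0.7}$ the lower bound gives $\tilde\sigma\to\infty$. By monotonicity, both sides of the formula tend to $1$ for all smaller $q$.

Finally, a tree with all degrees in $\{1,2,4\}$ and $n_2$ vertices of degree $2$ has $\alpha_1=-(2n_2+8)/n$. Such a tree exists whenever $0\le n_2\le n-2$ and $n_2\equiv n-2\pmod 3$. Taking $n_2\asymp n^{3/2-\gamma}$ gives threshold $n^{-\gamma}$. ∎

**Proof of Corollary 4.** A subgraph of $H$ with $v$ vertices and $j$ components has at most $r(v-j)/2$ edges. So (14) gives $\theta=O(n^{-2/r})$. The exponent $\gamma_r=(r-2)/\binom r2$ is less than $2/r$ and at most $1/3$. Thus (b) holds, $K=O(1)$, and (8) applies.

By (6), trees with $2\le k\le K$ edges contribute $O(n^{1-k}\lambda^k)=o(1)$ to $\sigma^2$. The class of a connected core $F\subseteq K_r$ with $v$ vertices contributes
$$\lambda^{|F|}\,\frac{(\text{copies of }F\text{ in }H)^2}{\text{copies of }F\text{ in }K_n}\asymp n^{2-v+\gamma_r|F|}$$
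to $\Gamma^2$. The ratio $\binom v2/(v-2)$ equals $3$ for $v=3,4$ and then strictly increases. So only $F=K_r$ survives in the limit, together with $F=K_3$ when $r=4$. These give the two terms of $s^2$. By (4) and (8), $\sigma^2=\Gamma^2+o(1)\to s^2$, and Theorem 1 applies. ∎

**Proof of Corollary 5.** Monotonicity also holds for a random tree. So it suffices to treat $q\sqrt n\to c\in(0,\infty)$. Put $s=1/(\sqrt2\,c)$, and let $Y$ be the sum of $\chi_S$ over all wedges, scaled to have variance $1$ under $\mathbb Q$.

Let $H$ be a perfect matching, or any sequence of trees with $\Delta\le\log n$ and $|\mu_2-3|\le n^{-1/3}$. In both cases $n^2t(\text{wedge})\to-1$. By (15), $\sigma\to s$ and $W+sY\to0$ in $L^2(\mathbb Q)$. Theorem 1 gives the stated limit of $d_{\rm TV}$, and also $L-e^{-sY-s^2/2}\to0$ in probability.

The likelihood ratios are bounded in $L^2$ by Proposition 9. So those of any two such sequences differ by $o(1)$ in $L^1(\mathbb Q)$. As the sequences were arbitrary, this holds uniformly over the trees described.

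For a uniform spanning tree, $d_x-1$ is the number of occurrences of $x$ in the Prüfer code, which consists of $n-2$ independent uniform symbols. A union bound gives $\Delta\le\log n$ with high probability. Also $n\mu_2=2(n-2)+2C$, where $C$ counts the pairs of equal symbols and has mean $n/2+O(1)$ and variance $O(n)$. So the uniform tree satisfies both conditions with high probability. Averaging over the tree completes the proof. ∎

**Scope.** When $q^*\asymp\theta$, Theorem 2 locates the threshold, but we do not determine the limit of $d_{\rm TV}$ at $q\asymp\theta$. Graphs of polynomially large maximum degree are not covered.
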